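\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cm}{C_{\mathrm{mis}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cor}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\dd}{\mathrm{d}}
\allowdisplaybreaks

\begin{document}
\title{The Price of Mismatch on Gaussian Intersymbol Interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Gaussian intersymbol interference (ISI) channel whose decoder uses a wrong impulse response. We determine the price of mismatch, that is, the Shannon capacity minus the mismatch capacity, within a factor of $13$. This holds for every channel, every decoder filter and every signal-to-noise ratio (SNR). The formula is single-letter and depends on the decoder only through its phase error $\theta$. A frequency with SNR $\gamma$ enters it with a loss of order $|\theta|\log(1+|\theta|\gamma)$. In particular, any phase error costs degrees of freedom, whatever code is used, and the fraction lost is linear in the error. At high SNR the price vanishes if and only if the mean phase error is $o(1/\log\mathrm{SNR})$. The converse holds for arbitrary codes. It constructs a competing codeword by moving a noisy observation of the code along a measure-preserving flow. The direct part uses tree codes with many orthogonal layers, and it exceeds the single-letter rates previously published for this model by an unbounded amount.
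\end{abstract}

\section{Introduction}

In mismatched decoding the receiver's metric is fixed, and only the codebook can be optimized. The largest reliable rate, called the mismatch capacity, is unknown even for binary-input memoryless channels; see the survey \cite{Survey}. Constant-composition random coding gives the LM rate \cite{MKLS}, which can be improved by coding over product alphabets \cite{CN} and by superposition \cite{SBach,SMG}. Converses are scarce. A claimed converse for binary inputs was refuted \cite{Counter,Diag}. The single-letter upper bounds of \cite{KG,SBmulti,SBgenie} concern memoryless channels and compare the decoder with an auxiliary receiver. The known general formulas \cite{SBgen}, including the recent one for stochastic decoders \cite{Molina}, are multi-letter.

For channels with memory, Ganti, Lapidoth and Telatar \cite{GLT} gave a multi-letter lower bound. The basic example is the Gaussian ISI channel decoded with wrong filter taps, which models both equalizer truncation and channel estimation error. Abou-Faycal \cite{AF} analyzed i.i.d.\ Gaussian codebooks for this channel. Huleihel, Salamatian, Merhav and M\'edard \cite{HSMM}, whose work is our starting point, obtained computable rates for autoregressive and fixed composition ensembles. These results leave open how much a wrong filter really costs. For generic filters the rates of \cite{HSMM} stay bounded as the power grows (see \eqref{eq:old}), while the Shannon capacity does not. It was not known how much of this gap is due to the ensembles and how much is forced by the decoder.

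We answer this question within a universal constant factor. Theorem~\ref{th:main} gives an explicit achievable rate and shows that every code loses at least $1/13$ of what this rate loses. The factor applies to the loss, so the result remains informative however small the mismatch is. For a phase error $\theta$ and SNR $\gamma$, the loss per frequency in our formula is of order $|\theta|\log(1+|\theta|\gamma)$. The ensembles of \cite{HSMM} lose at least $\log(1+\gamma\sin^2\theta)$. Thus most of their high-SNR loss can be avoided when $\theta$ is small, but a fraction proportional to $|\theta|$ cannot. Theorem~\ref{th:dof} determines the loss in degrees of freedom within a factor of $4$.

The main difficulty is the converse. Consider a flat noiseless channel with $|\theta|<\pi/2$. If the sent word $X$ and a competitor $\tilde X$ form an exchangeable pair, the mean metric advantage of $X$ is $\frac12\cos\theta\,\E\|X-\tilde X\|^2$, which is nonnegative. Such competitors, which include posterior samples given an auxiliary output, therefore reveal no obstruction. We construct a competitor that is not exchangeable with $X$. If $p$ is the density of a noisy observation of the code, the vector field $j\nabla\log p$ preserves $p$. When $p$ is close to Gaussian, its flow is close to a phase rotation. A code of high rate is therefore close to a rotated copy of itself, and the decoder prefers the rotated copy.

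Several ingredients come from earlier work. The link between mismatched decoding and optimal transport is explicit in \cite{Ye}. The closeness of a good code's output to the optimal output law is studied in \cite{PV}. Revealing a random vector gradually through Gaussian noise is Eldan's stochastic localization \cite{Eldan}, and couplings through a common Brownian motion are used in \cite{Lehec}. Measure-preserving drifts are familiar from nonreversible diffusions \cite{Hwang}. Our code is a many-layer form of the superposition codes of \cite{SBach,SMG}. Its analysis follows the generalized random energy model \cite{Derrida}, which Merhav \cite{GREM} applied to hierarchical codes.

Sections~\ref{sec:not} and~\ref{sec:set} fix the notation and the model. Section~\ref{sec:main} states and discusses the results. Section~\ref{sec:proof} proves the main converse, and Section~\ref{sec:conc} concludes. The remaining proofs are in the appendices.

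\section{Notation Conventions}\label{sec:not}

Logarithms are natural, $j=\sqrt{-1}$, and $[x]_+=\max\{x,0\}$. For $x,y\in\CC^m$ we write $\ip{x}{y}=\sum_i x_i\bar y_i$. For complex random variables we write $\cor{U}{V}=\E[U\bar V]$. Gradients on $\CC^m$ are real gradients, written as complex vectors. The vector $N$ has independent circularly symmetric Gaussian entries with $\E|N_i|^2=1$. A complex Brownian motion $B$ is normalized by $\E|B(t)|^2=t$, and $[\cdot,\cdot]$ denotes quadratic covariation when applied to processes.

\section{Problem Setting}\label{sec:set}

We use the model of \cite{HSMM}, scaled to unit noise variance. The channel is
\begin{equation}
y_t=\sum_{i=0}^K h_ix_{t-i}+w_t,\qquad t=1,\ldots,n,
\end{equation}
where all quantities are real and the $w_t$ are independent standard Gaussians. Inputs before time $1$ are either zero or defined cyclically, and our results hold under both conventions. Messages are equiprobable, and the average codeword energy is at most $nP$. The decoder selects the codeword that minimizes
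\begin{equation}
d(x,y)=\sum_{t=1}^n\Big(y_t-\sum_{i=0}^K\alpha_ix_{t-i}\Big)^2,
\end{equation}
and ties count as errors. The filters $h,\alpha\in\mathbb{R}^{K+1}$ are nonzero. The mismatch capacity $\Cm$ is the supremum of the rates at which the average error probability can be made to vanish.

Let $H(\nu)=\sum_k h_ke^{-jk\nu}$ and $A(\nu)=\sum_k\alpha_ke^{-jk\nu}$. The \emph{phase error} is
\[
\theta(\nu)=\arg\big(A(\nu)\overline{H(\nu)}\big)\in(-\pi,\pi],
\]
with $\arg 0=0$. Let $\mathcal S$ be the set of measurable $S\ge0$ on $[0,\pi]$ with $\frac1\pi\int_0^\pi S\le P$, and put $\gamma_S=|H|^2S$. The Shannon capacity is
\[
C=\sup_{S\in\mathcal S}\frac1{2\pi}\int_0^\pi\log(1+\gamma_S)\,\dd\nu .
\]

\section{Main Results}\label{sec:main}

\subsection{The Price of Mismatch}

For an angle $\theta$ put $c=[\cos\theta]_+$ and $s=\sqrt{1-c^2}$, so that $|\theta|/\pi\le s\le|\theta|$. Define
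\begin{equation}\label{eq:rho}
\rho_\theta(z)=\frac{c\,(2+z)}{1+z+\sqrt{c^2+s^2(1+z)^2}},\qquad
\Delta(\theta,\gamma)=\int_0^\gamma\frac{1-\rho_\theta(z)^2}{1+z}\,\dd z .
\end{equation}
For $0\le\kappa\le1$ let $r_\kappa(\theta,\gamma)=\log(1+\gamma)-\kappa\Delta(\theta,\gamma)$ and
\begin{equation}
R(\kappa)=\sup_{S\in\mathcal S}\frac1{2\pi}\int_0^\pi r_\kappa\big(\theta(\nu),\gamma_S(\nu)\big)\,\dd\nu .
\end{equation}
Note that $r_\kappa$ is nonnegative and $1$-Lipschitz in $\gamma$.

\begin{theorem}\label{th:main}
For all $K$, $h$, $\alpha$ and $P$, we have $R(1)\le\Cm\le R(1/13)$. Consequently,
\begin{equation}\label{eq:main}
\tfrac1{13}\big(C-R(1)\big)\;\le\;C-\Cm\;\le\;C-R(1).
\end{equation}
\end{theorem}

The upper bound on $\Cm$ is proved in Section~\ref{sec:proof} and the lower bound in Appendix~\ref{app:ach}. They imply \eqref{eq:main} because $R(1/13)\le\frac{12}{13}C+\frac1{13}R(1)$. The next lemma, proved in Appendix~\ref{app:rho}, gives the size of $\Delta$ and the properties of $\rho_\theta$ that the proofs use.

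\begin{lemma}\label{lem:rho}
Write $\rho=\rho_\theta(z)$ and $\zeta=z/(1+z)$.
\begin{enumerate}
\item[(a)] $\rho$ is nonincreasing in $z$, from $c$ to $c/(1+s)$. It extends to a continuous function of $(c,\zeta)\in[0,1]^2$, and
\begin{equation}\label{eq:fix}
\rho=c\big(1-\tfrac12\zeta(1-\rho^2)\big).
\end{equation}
\item[(b)] $\frac23s\log(1+s\gamma)\le\Delta(\theta,\gamma)\le\min\{3s\log(1+s\gamma),\ \log(1+s^2\gamma)\}$.
\item[(c)] There is a continuous function $\varphi=\varphi_\theta(z)$ of $z>0$, lying between $0$ and $\theta$, such that $|\varphi|z\le1$ and
\[
1-\cos\theta+z\big[\cos(\theta-\varphi)-\cos\theta\big]\ge\tfrac12(1-\rho^2).
\]
\end{enumerate}
\end{lemma}

Let us compare $R(1)$ with \cite[Ths.~1 and 2]{HSMM}. In the notation of that paper, put $S=S_X$ and $u=2Sf_\omega$ or $u=2Sg_{\boldsymbol\omega}$. Both of its rates are then maxima, over certain $\omega\ge0$ and functions $u>0$, of
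\[
\frac1{2\pi}\int_0^\pi\Big[\log u+1-u+2\omega S\re(A\bar H)-\frac{\omega^2S|A|^2(1+\gamma_S)}{u}\Big]\dd\nu .
\]
Maximizing the integrand pointwise, first over $\omega$ and then over $u$, bounds them by
\begin{equation}\label{eq:old}
\frac1{2\pi}\int_0^\pi\log\frac{1+\gamma_S}{1+s^2\gamma_S}\,\dd\nu\;\le\;\frac1{2\pi}\int_0^\pi\log\frac1{s^2}\,\dd\nu .
\end{equation}
By Lemma~\ref{lem:rho}(b), the left side is at most $R(1)$. The right side does not depend on $P$. It is finite unless the trigonometric polynomial $\im(A\bar H)$ vanishes identically.

The same proofs cover the memoryless complex Gaussian channel with a fixed phase offset $\theta$, considered in \cite{MKLS}. Since $r_\kappa$ is increasing and concave in $\gamma$, its price of mismatch at SNR $\gamma$ lies between $\Delta(\theta,\gamma)/13$ and $\Delta(\theta,\gamma)$.

\subsection{High SNR}

We first ask how accurate the decoder's filter has to be. Let $\bar\theta=\frac1\pi\int_0^\pi|\theta|\,\dd\nu$. The following is proved in Appendix~\ref{app:cor}.

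\begin{corollary}\label{cor:acc}
There are absolute constants $c_1,c_2>0$ such that, for each fixed $h$, all sufficiently large $P$ and all $\alpha$,
\[
c_1\bar\theta\log P-o(1)\;\le\;C-\Cm\;\le\;c_2\bar\theta\log P ,
\]
where $o(1)$ is uniform in $\alpha$. In particular, if $\alpha$ varies with $P$, then $C-\Cm\to0$ as $P\to\infty$ if and only if $\bar\theta\log P\to0$.
\end{corollary}

For Gaussian codebooks on fading channels, the known requirement is an estimation error that is small compared with $P^{-1/2}$ \cite{LS}, and \eqref{eq:old} shows the same scale. For a time-invariant error and the best code, the scale is $1/\log P$.

For fixed filters, a separate argument gives a better constant (Appendix~\ref{app:dof}).

\begin{theorem}\label{th:dof}
Suppose that $A\bar H$ is not real-valued, and let $k(\nu)=\tan(|\theta(\nu)|/2)$. Then
\[
\frac1\pi\int_0^\pi\Big[\frac{1-k}{1+k}\Big]_+^2\dd\nu
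\;\le\;\liminf_{P\to\infty}\frac{\Cm}{C}\;\le\;\limsup_{P\to\infty}\frac{\Cm}{C}
\;\le\;\frac1\pi\int_0^\pi\frac{\dd\nu}{1+k}.
\]
\end{theorem}

The distances of the two bounds from $1$ differ by a factor of at most $4$. We give three examples.
\begin{itemize}
\item If the decoder drops a weak tap, $h=(1,\epsilon)$ and $\alpha=(1,0)$, the fraction of degrees of freedom lost is between $|\epsilon|/\pi$ and $4|\epsilon|/\pi$ to first order. It is proportional to the amplitude of the tap rather than its energy.
\item If $h=(1,1)/\sqrt2$, as in an example of \cite{HSMM}, and $\alpha=(1,0)$, the bounds are $4/\pi-1\approx0.27$ and $1/2+(\log2)/\pi\approx0.72$.
\item If the decoder is off by one sample, $h=(1,0)$ and $\alpha=(0,1)$, the upper bound is $1/2$. Appendix~\ref{app:ach} shows that it is attained, so $\Cm/C\to1/2$. The ratio $R(1)/C$ has a smaller limit here, so $R(1)$ is not the capacity in general.
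\end{itemize}

\section{Proof of the Converse in Theorem~\ref{th:main}}\label{sec:proof}

\subsection{Reduction to Parallel Channels}

For diagonal complex matrices $\bH$ and $\bA$ with entries $H_i$ and $A_i$, consider the channel $Y=\bH X+N$ with metric
\[
q(x,y)=\re\ip{\bA x}{y}-\tfrac12\|\bA x\|^2 .
\]
The following lemma is proved in Appendix~\ref{app:red}.

\begin{lemma}\label{lem:red}
Let $0<R<\Cm$ and $P'>P$. Put $m=\lfloor n/2\rfloor+1$, $\nu_i=2\pi i/n$, $H_i=H(\nu_i)$ and $A_i=A(\nu_i)$ for $0\le i<m$. There are numbers $\varepsilon_n=o(n)$ and finite sets $\mathcal X_n\subset\{x\in\CC^m:\|x\|^2\le nP'/2\}$ with two properties. If $X$ is uniform on $\mathcal X_n$, then $I(X;Y)\ge nR-\varepsilon_n$. For every $x\in\mathcal X_n$,
\begin{equation}\label{eq:regret}
\E\Big[\max_{x'\in\mathcal X_n}q(x',\bH x+N)-q(x,\bH x+N)\Big]\le\varepsilon_n .
\end{equation}
\end{lemma}

The core of the converse is an inequality valid for every finite input distribution.

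\begin{proposition}\label{prop:key}
Let $X$ take finitely many values in $\CC^m$. Put $\gamma_i=|H_i|^2\E|X_i|^2$, $\theta_i=\arg(A_i\bar H_i)$ and $\varepsilon=\E[\max_{x'}q(x',Y)-q(X,Y)]$, where $x'$ ranges over the values of $X$. Then for every $T>0$,
\begin{equation}\label{eq:key}
I(X;Y)\le\sum_i\log(1+\gamma_i)-\frac1{13}\sum_{i:\,T|A_i|>|H_i|>0}\Delta(\theta_i,\gamma_i)+T\varepsilon .
\end{equation}
\end{proposition}

We first deduce the converse. Let $E\subset(0,\pi)$ be a finite union of closed intervals that avoids the zeros of $AH$ and whose complement has small measure $\epsilon$. Choose $T$ with $T|A|>|H|$ on $E$, and apply \eqref{eq:key} to the inputs of Lemma~\ref{lem:red}. Let $S_n(\nu)=\E|X_i|^2$ on the cell $[\nu_i,\nu_i+2\pi/n)$, so that $\frac1\pi\int_0^\pi S_n\le P'$.

For large $n$, at most $\epsilon n$ cells are not contained in $E$. By Jensen's inequality they contribute $n\,O(\epsilon\log(1/\epsilon))$ to \eqref{eq:key}. On $E$ the functions $\cos\theta$ and $|H|^2$ are uniformly continuous. By Lemma~\ref{lem:rho}(a), replacing $\nu_i$ by any point of its cell therefore changes each remaining term by $o(1)\E|X_i|^2$, uniformly in $i$. Hence
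\[
R\le\frac1{2\pi}\int_E r_{1/13}(\theta,\gamma_{S_n})\,\dd\nu+O\big(\epsilon\log(1/\epsilon)\big)+o(1).
\]
Since $(P/P')S_n\in\mathcal S$, the first term is at most $R(1/13)+(P'-P)\max|H|^2$. Letting $n\to\infty$, $\epsilon\to0$ and $P'\downarrow P$ gives $\Cm\le R(1/13)$.

The rest of this section proves Proposition~\ref{prop:key}. By continuity we may assume that all $A_i$, $H_i$ and $\gamma_i$ are nonzero. Put $V=\bH X$ and $b_i=|A_i/H_i|$. Let $\tilde V$ have the law of $V$ and any joint law with $Y$. The quadratic term of the metric has the same mean for $\tilde V$ and $V$, so
\begin{equation}\label{eq:ot}
\sum_ib_i\re\Big\{e^{j\theta_i}\big(\cor{\tilde V_i}{Y_i}-\gamma_i\big)\Big\}\le\varepsilon .
\end{equation}
We construct one such $\tilde V$ for each value of a parameter $\tau_0>0$, and then integrate \eqref{eq:ot} over $\tau_0$.

\subsection{Revealing the Output Gradually}

For $\tau\ge0$ define
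\[
z_i=\min\big\{\gamma_i,\,[b_i(1+\gamma_i)\tau-1]_+\big\},\quad
t_i=\frac{z_i}{\gamma_i},\quad a_i=\frac{\gamma_i}{1+z_i},\quad\Lambda_i=\frac{1+\gamma_i}{1+z_i}.
\]
Call coordinate $i$ \emph{active} when $1/(b_i(1+\gamma_i))<\tau<1/b_i$. Its clock $t_i$ runs from $0$ to $1$ during this interval and is constant outside it. While $i$ is active,
\begin{equation}\label{eq:clock}
b_i\Lambda_i=\frac1\tau,\qquad\frac{\dd\tau}{\tau}=\frac{\dd z_i}{1+z_i}=a_i\,\dd t_i .
\end{equation}
This choice of clocks will make the weights $b_i$ cancel.

Let $Y_i(\tau)=t_iV_i+B_i(t_i)$, with independent complex Brownian motions $B_i$. At $\tau_*=\max_i1/b_i$ this is the channel output $Y$. The conditional mean of $V$ given the observations up to time $\tau$ is $\hat V=\mu(\tau,Y(\tau))$. Here $\mu(\tau,y)$ is the mean of the law of $V$ tilted by $\exp\sum_i(2\re(\bar v_iy_i)-t_i|v_i|^2)$. The function $\mu$ is bounded and smooth in $y$, with bounded derivatives. Define the innovations $W$ by
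\begin{equation}\label{eq:sde}
\dd Y_i=\mu_i(\tau,Y)\,\dd t_i+\dd W_i .
\end{equation}
By L\'evy's characterization, $W$ has the law of $(B_i(t_i))_i$, and its increments are independent of past observations.

Split $\hat V_i$ into its linear part and a remainder:
\[
L_i=a_iY_i(\tau),\qquad\xi_i=\hat V_i-L_i,\qquad\eta_i=\xi_i/a_i,\qquad\delta_i=\E|\xi_i|^2 .
\]
We have $\cor{\hat V_i}{Y_i(\tau)}=z_i$ and $\E|Y_i(\tau)|^2=t_i(1+z_i)$. It follows that
\begin{equation}\label{eq:orth}
\cor{\xi_i}{L_i}=0,\qquad\E|L_i|^2=a_iz_i,\qquad\E|V_i-\hat V_i|^2=a_i-\delta_i .
\end{equation}
The I-MMSE formula \cite{GSV} states that the derivative of $I(V;Y(\tau))$ with respect to $t_i$ is $\E|V_i-\hat V_i|^2$. Thus
\begin{equation}\label{eq:D}
D:=\sum_i\log(1+\gamma_i)-I(X;Y)=\sum_i\int_0^{\tau_*}\delta_i\,\dd t_i(\tau).
\end{equation}
Since $\dd(1/a_i)=\dd t_i$, equation \eqref{eq:sde} gives
\begin{equation}\label{eq:dL}
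\dd L_i=a_i^2\eta_i\,\dd t_i+a_i\,\dd W_i,\qquad\dd\eta_i=a_i^{-1}\dd\hat V_i-\dd W_i .
\end{equation}
In particular $\eta_i$ is a martingale. The Wirtinger derivative $\partial\mu_i/\partial y_i$ is the conditional variance of $V_i$. It\^o's formula and \eqref{eq:orth} therefore give
\begin{equation}\label{eq:cov}
\E\,\dd[\eta_i,\bar W_i]=-(\delta_i/a_i)\,\dd t_i .
\end{equation}

\subsection{An Approximate Rotation That Preserves the Law}

Fix $\tau_0\in(0,\tau_*)$. In this subsection all quantities are evaluated at $\tau_0$. For active $i$ let $\varphi_i=\varphi_{\theta_i}(z_i)$, as in Lemma~\ref{lem:rho}(c). For the other coordinates let $\varphi_i=0$.

Let $p$ be the density of the coordinates of $Y(\tau_0)$ with $t_i>0$. The remaining coordinates are zero. Differentiating this Gaussian mixture gives $\frac12\nabla_i\log p=\mu_i-y_i/t_i$. Let $\Phi_u$, $u\in\mathbb R$, be the flow that fixes the inactive coordinates and moves the active ones by
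\[
\frac{\dd y_i}{\dd u}=j\varphi_it_i(1+z_i)\big(\mu_i(\tau_0,y)-y_i/t_i\big).
\]
The field is Lipschitz, so the flow exists for all $u$. After multiplication by $p$, its $i$th component is a real constant times $j\nabla_ip$, which has zero divergence in the plane of $y_i$. By Liouville's theorem, $\Phi_u$ preserves the law of $Y(\tau_0)$.

Fix a coordinate and drop its index. Let $L^u$ and $\xi^u$ be $L$ and $\xi$ evaluated at $\Phi_u(Y(\tau_0))$. They are jointly stationary in $u$. For an active coordinate $\mu-y/t=\xi-y/(t(1+z))$, so in all cases
\[
\frac{\dd L^u}{\dd u}=-j\varphi L^u+j\varphi z\,\xi^u .
\]
Put
\[
f_0=\cor{L^u}{L^0},\quad f_1=\cor{\xi^u}{L^0}=\cor{\xi^0}{L^{-u}},\quad f_2=\cor{L^u}{\xi^0},\quad f_3=\cor{\xi^u}{\xi^0}.
\]
Differentiating in $u$ gives
\[
f_0'=-j\varphi f_0+j\varphi zf_1,\qquad f_l'=-j\varphi f_l+j\varphi zf_3\quad(l=1,2).
\]
By \eqref{eq:orth}, $f_0(0)=az$ and $f_1(0)=f_2(0)=0$. Also $|f_3|\le\delta$ and $|\varphi|z\le1$. Solving the equations, we obtain
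\begin{equation}\label{eq:burst}
f_1=f_2,\qquad|f_1(u)|\le\delta|u|,\qquad\big|f_0(1)-e^{-j\varphi}az\big|\le\delta/2 .
\end{equation}
For an inactive coordinate both error terms are zero.

\subsection{The Competing Codeword}

Start from $\tilde Y(\tau_0)=\Phi_1(Y(\tau_0))$ and solve \eqref{eq:sde} with rotated innovations:
\[
\dd\tilde Y_i=\mu_i(\tau,\tilde Y)\,\dd t_i+e^{-j\theta_i}\dd W_i,\qquad\tau_0\le\tau\le\tau_* .
\]
The initial value and the driving increments have the same joint law as in \eqref{eq:sde}, and the drift is Lipschitz. Hence $\tilde Y$ has the law of $Y(\cdot)$ on $[\tau_0,\tau_*]$. The corresponding processes $\tilde L,\tilde\xi,\tilde\eta$ satisfy \eqref{eq:dL} and \eqref{eq:cov} with $e^{-j\theta_i}W_i$ in place of $W_i$, and $\tilde\eta$ is a martingale. Using fresh randomness, draw $\tilde V$ from the posterior law of $V$ at the output value $\tilde Y(\tau_*)$. Then $\tilde V$ has the law of $V$.

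Again fix a coordinate. By \eqref{eq:dL}, \eqref{eq:cov} and It\^o's product rule,
\[
\dd\cor{\tilde\eta}{L}=\dd\cor{\tilde L}{\eta}=\big(\cor{\tilde\xi}{\xi}-e^{-j\theta}\delta\big)\dd t .
\]
By \eqref{eq:burst}, both correlations equal $f_1(1)/a$ at $\tau_0$. They therefore have a common value $g(\tau)$, and $|\dd g|\le2\delta\,\dd t$. Similarly,
\[
\dd\cor{\tilde L}{L}=a^2\big(2g+e^{-j\theta}\big)\dd t .
\]
Let $a_*=\gamma/(1+\gamma)$, so that $\Lambda=a/a_*$ and $\dd\Lambda=-a^2\dd t/a_*$. Define
\[
Q(\tau)=\frac{\cor{\tilde L}{L}}{a_*}+(2\Lambda-1)g+(\Lambda-1)e^{-j\theta}.
\]
The preceding equations give $\dd Q=(2\Lambda-1)\dd g$, and so $|\dd Q|\le4\Lambda\delta\,\dd t$. At $\tau_*$ we have $\Lambda=1$ and $L=a_*Y$. Hence
\[
Q(\tau_*)=\cor{\tilde L+\tilde\xi}{Y}=\cor{\tilde V}{Y}.
\]
At $\tau_0$, the bounds \eqref{eq:burst} give
\[
\big|Q(\tau_0)-\Lambda ze^{-j\varphi}-(\Lambda-1)e^{-j\theta}\big|\le\frac{5\Lambda\delta}{2a}\,\mathbf 1\{\text{active}\}.
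\]
Note that $\Lambda z+\Lambda-1=\gamma$, and set
\[
\Gamma(\tau_0)=\Lambda z\big[\cos(\theta-\varphi)-\cos\theta\big]+(\Lambda-1)(1-\cos\theta)\ \ge0 .
\]
Substituting these estimates in \eqref{eq:ot} and using \eqref{eq:clock}, we obtain
\begin{equation}\label{eq:one}
\sum_ib_i\Gamma_i(\tau_0)\le\varepsilon+\frac52\sum_{i\text{ active}}\frac{\delta_i(\tau_0)}{\tau_0\,a_i(\tau_0)}+4\sum_i\int_{\tau_0}^{\infty}\frac{\delta_i(\tau)}{\tau}\,\dd t_i(\tau).
\end{equation}
For $\tau_0\ge\tau_*$ the left side is zero, so \eqref{eq:one} holds for all $\tau_0>0$.

\subsection{Integration Over the Starting Time}

Integrate \eqref{eq:one} over $\tau_0\in(0,T)$. By \eqref{eq:clock} and \eqref{eq:D}, the second term on the right contributes at most $\frac52D$. By Fubini's theorem, the third contributes at most $4D$.

On the left, keep only the coordinates with $b_iT>1$, whose active intervals lie inside $(0,T)$. Before such a coordinate becomes active, $\Gamma=\gamma(1-\cos\theta)$. This period contributes $(1-\cos\theta)\gamma/(1+\gamma)$. By \eqref{eq:clock}, the active period contributes
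\[
\int_0^\gamma\frac{z[\cos(\theta-\varphi_\theta(z))-\cos\theta]+1-\cos\theta}{1+z}\,\dd z-(1-\cos\theta)\frac{\gamma}{1+\gamma}.
\]
By Lemma~\ref{lem:rho}(c), the two contributions add up to at least $\frac12\Delta(\theta,\gamma)$. Therefore
\[
\frac12\sum_{i:\,b_iT>1}\Delta(\theta_i,\gamma_i)\le T\varepsilon+\frac{13}2D,
\]
which implies \eqref{eq:key}.\hfill$\blacksquare$

\section{Conclusions}\label{sec:conc}

We have determined the rate lost to a wrong decoder filter on a Gaussian ISI channel within a universal factor, at all SNRs and over all codes. The loss is governed by the phase error, and at high SNR it is of order $\bar\theta\log P$. We have not determined $\Cm$ exactly. The constant $13$ has not been optimized, but the timing-error example shows that it cannot be replaced by $1$. In that example the gain comes from coding jointly over frequencies with different phase errors.

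\appendices

\section{Proof of Lemma~\ref{lem:rho}}\label{app:rho}

(a) Rewrite \eqref{eq:rho} as $\rho=c(2-\zeta)/\big(1+\sqrt{1-c^2\zeta(2-\zeta)}\big)$. This is continuous on $[0,1]^2$ and has the stated end values. It is the smallest root $x$ of $c(1-\frac12\zeta(1-x^2))-x$. For $x\in[0,1]$, this polynomial is decreasing in $x$ and nonincreasing in $\zeta$. It is nonnegative at $x=0$ and nonpositive at $x=c$. Hence $\rho\in[0,c]$, and $\rho$ is nonincreasing.

(b) Put $v=1-\rho^2$. By (a), $v\le2s/(1+s)\le2s$. Squaring \eqref{eq:fix} and rearranging gives
\[
\frac v{1+z}=\frac{s^2}{1+s^2z+c^2\zeta zv/4}.
\]
The denominator lies between $1+s^2z$ and $\frac32(1+sz)$. Also $v/(1+z)\le\min\{s^2,2s/z\}\le3s^2/(1+sz)$. Integrating over $z$ gives the three bounds.

(c) By symmetry let $\theta\ge0$. If $\theta=0$ or $\theta\ge\pi/2$, take $\varphi=0$. Otherwise define $\psi\in(0,\pi/2)$ by $\cos\psi=2\rho/(1+\rho^2)$, so that $\sin\psi=v/(1+\rho^2)$. Equation \eqref{eq:fix} says that $2(c-\rho)=c\zeta v$, and it yields
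\[
z(\cos\psi-c)=c\zeta\sin\psi=\frac{2(c-\rho)}{1+\rho^2}.
\]
Thus $\psi\le\theta$, and we take $\varphi=\theta-\psi$. Since $\cos\psi-c\ge\varphi\sin\psi$, we get $z\varphi\le c\zeta\le1$. Finally,
\[
1-c+z(\cos\psi-c)\ge1-\rho\ge v/2 .
\]

\section{Proof of Lemma~\ref{lem:red}}\label{app:red}

Take codes of rate $R$ with vanishing error probability. By Markov's inequality, a fixed positive fraction of the codewords have energy at most $nP'$ and conditional error probability at most some $\epsilon_n\to0$. Quantize their first $K$ and last $K$ symbols to unit intervals, and keep the most frequent pattern. This costs a factor polynomial in $n$. Deleting codewords does not increase conditional error probabilities.

For a remaining codeword $x$, let $G=\max_{x'}[d(x,y)-d(x',y)]$, where $y$ is the output and $x'$ ranges over the remaining codewords. Then $G=0$ unless an error occurs, and $G\le d(x,y)$. Since $\E\,d(x,y)^2=O(n^2)$, the Cauchy--Schwarz inequality gives $\E G=O(n\sqrt{\epsilon_n})$.

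Passing to the cyclic convention affects only the times $t\le K$. Under either convention, the term of $d(x,y)-d(x',y)$ at such a time is $O(\sqrt n+|w_t|)$, because the filtered codewords differ there by $O(1)$. So $\E G=o(n)$ for the cyclic channel, uniformly in $x$. By Fano's inequality, the original outputs carry at least $nR-o(n)$ nats about a uniform remaining codeword. The first $K$ outputs add only $O(\log n)$ nats to the others, so the cyclic outputs also carry $nR-o(n)$ nats.

Now map $x$ to $\hat x_i=n^{-1/2}\sum_tx_te^{-j\nu_it}$, $0\le i<m$, and do the same for $y$. When $\nu_i\in\{0,\pi\}$, divide both coefficients by $\sqrt2$ and add independent imaginary Gaussian noise of variance $1/2$ to the output. Then $\|\hat x\|^2=\|x\|^2/2$, $\hat y=\bH\hat x+N$, and
\[
d(x,y)-d(x',y)=4\big[q(\hat x',\hat y)-q(\hat x,\hat y)\big].
\]
Take $\mathcal X_n$ to be the image of the remaining codewords.

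\section{Proof of the Direct Part of Theorem~\ref{th:main}}\label{app:ach}

We first code for a flat band, with a margin that will absorb small variations of the filters.

\begin{lemma}\label{lem:tree}
Let $|\theta|<\pi/2$, $\gamma>0$ and $R<r_1(\theta,\gamma)$. There are $\beta>0$ and, for all large $m$, unitarily invariant random codes in $\CC^m$ with at least $e^{mR}$ words, each of energy $m\gamma$, with the following property. If $v$ is the sent word, then with probability tending to one every other word $v'$ satisfies
\[
\re\ip{e^{j\theta}(v-v')}{v+N}\ge\beta m .
\]
\end{lemma}

\begin{IEEEproof}
Choose $\theta'\in(|\theta|,\pi/2)$ with $r_1(\theta',\gamma)>R$, and put $g(z)=\exp r_1(\theta',z)$. Then $g'=\rho_{\theta'}^2\,g/(1+z)$. Both $\rho_{\theta'}^2$ and $g/(1+z)$ are positive and nonincreasing, so $g$ is increasing and concave. Differentiation and \eqref{eq:fix} show that
\begin{equation}\label{eq:g}
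\int_0^z\sqrt{g'}=z\cos\theta'\sqrt{g(z)/(1+z)} .
\end{equation}
For an integer $J$, let $p=\gamma/J$, $g_k=g(kp)$ and $d_k=g_k-g_{k-1}$. The $d_k$ are nonincreasing. Since $g'$ is continuous and positive and $\cos\theta'<\cos\theta$, equation \eqref{eq:g} lets us fix $J$ so large that
\begin{equation}\label{eq:gap}
\sqrt{p(1+kp)}\sum_{l=1}^k\sqrt{d_l/g_k}<kp\cos\theta,\qquad k=1,\ldots,J .
\end{equation}

Build a tree whose levels are numbered $J,J-1,\ldots,1$ from the top. The branching number into level $k$ is $\lceil(g_k/g_{k-1})^m\rceil$. Label each node with a vector of energy $mp$, drawn uniformly from the complex orthogonal complement of its ancestors' labels. A codeword is the sum of the labels on a path. There are at least $g(\gamma)^m\ge e^{mR}$ codewords.

Let $v=u_J+\cdots+u_1$ be sent, and put $Y_k=u_k+\cdots+u_1+N$. Suppose that $v'$ leaves this path at level $k$, with labels $u'_k,\ldots,u'_1$. By orthogonality,
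\begin{equation}\label{eq:diff}
\re\ip{e^{j\theta}(v-v')}{v+N}\ge\re\ip{e^{j\theta}(u_k+\cdots+u_1)}{Y_k}-\sum_{l=1}^k|\ip{u'_l}{Y_k}| .
\end{equation}
In probability, the first term on the right is $m(kp\cos\theta+o(1))$, and $\|Y_k\|^2=m(1+kp+o(1))$.

Put $x_l=|\ip{u'_l}{Y_k}|/(\|u'_l\|\|Y_k\|)$. Condition on the sent labels and on $N$. For $i\le k$, the labels $u'_k,\ldots,u'_i$ then form a uniformly random orthogonal frame in a space of dimension $m-J+k$. The squared projection of a unit vector on its span has a beta distribution, which gives
\[
\Pr\Big\{\sum_{l=i}^kx_l^2\ge1-y\Big\}\le m^Jy^{m-J},\qquad0<y<1 .
\]
There are at most $2^J(g_k/g_{i-1})^m$ such partial paths. Fix a small $\epsilon>0$ and take $y=(1-\epsilon)g_{i-1}/g_k$. By the union bound, with probability tending to one, all competitors satisfy
\[
\sum_{l=i}^k(x_l^2-\bar x_l^2)\le\epsilon\quad\text{for all }i\le k,\qquad\text{where }\bar x_l=\sqrt{d_l/g_k}.
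\]
Now $x_l-\bar x_l\le(x_l^2-\bar x_l^2)/(2\bar x_l)$, and $1/\bar x_l$ is nondecreasing in $l$. Summation by parts gives $\sum_{l\le k}x_l\le\sum_{l\le k}\bar x_l+\epsilon/(2\bar x_k)$. For small $\epsilon$, inequalities \eqref{eq:gap} and \eqref{eq:diff} then leave a margin $\beta m$.
\end{IEEEproof}

We return to the ISI channel, first with the cyclic convention. Since $r_1$ is Lipschitz in $\gamma$, it suffices to treat continuous $S>0$ with $\frac1\pi\int_0^\pi S<P$. Since $r_1=0$ when $\cos\theta\le0$, it also suffices to use a finite union $E\subset(0,\pi)$ of closed intervals on which $\re(A\bar H)>0$.

Fix $\epsilon>0$. For each $\nu_0\in E$, apply Lemma~\ref{lem:tree} with $\theta=\theta(\nu_0)$, $\gamma=\gamma_S(\nu_0)$ and $R=r_1(\theta,\gamma)-\epsilon$. Let $b=|A(\nu_0)/H(\nu_0)|$. Suppose that $v/H(\nu_0)$ is sent on $m$ Fourier coefficients whose frequencies lie in a small neighborhood of $\nu_0$. On the event $\|N\|^2\le2m$, the contribution of this band to the metric $q$ of any candidate $v'$ differs from
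\[
b\re\ip{e^{j\theta}v'}{v+N}-\tfrac12b^2m\gamma
\]
by less than $b\beta m/3$, provided that the neighborhood is small enough. Shrink the neighborhood further so that $S$ and $r_1(\theta,\gamma_S)$ vary by less than $\epsilon$ on it.

By compactness, $E$ can be divided into finitely many intervals, each inside one of these neighborhoods. Use the corresponding code independently on each interval. Put conjugate values at the negative frequencies and zeros elsewhere. The metric is a sum over the intervals, so with probability tending to one the sent word wins by a margin linear in $n$. For small $\epsilon$ the power constraint holds, and the rate is at least $\frac1{2\pi}\int_Er_1\,\dd\nu-\epsilon-o(1)$.

For the zero initial state, unitary invariance gives $\E X_t^2\le P$ for each $t$. Delete the codewords in which one of the first or last $K$ symbols exceeds $n^{1/4}$ in magnitude. This removes a vanishing expected fraction of them. Changing the convention then alters all metric differences by $O(\sqrt n)$ with probability tending to one, and the margin absorbs this. Some realization of the random code therefore works, and $\Cm\ge R(1)$.

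\emph{The timing-error example.} Here $H=1$ and $A=e^{-j\nu}$. Pair a narrow band at $\nu\in[\epsilon,\pi/2-\epsilon]$ with one at $\nu'=\pi-\epsilon-\nu$. Send $v/\sqrt{\sin\nu}$ on the first and $\bar v/\sqrt{\sin\nu'}$ on the second. With the filters frozen at $\nu$ and $\nu'$, the imaginary parts of the two gains cancel. Up to a constant, the metric of a candidate $v'$ becomes
\[
\re\ip{v'}{(\cot\nu+\cot\nu')v+N'},
\]
where $N'$ is white with variance $1/\sin\nu+1/\sin\nu'$. Since $\nu+\nu'<\pi$, the gain $\cot\nu+\cot\nu'$ is positive. Each pair thus acts as one band with zero phase error and SNR proportional to $P$. The preceding argument gives $\liminf\Cm/C\ge1/2-2\epsilon/\pi$ for every small $\epsilon>0$.

\section{Proof of Corollary~\ref{cor:acc}}\label{app:cor}

For large $P$, the water-filling spectrum satisfies $1+\gamma_S\le P^2$. Theorem~\ref{th:main} and Lemma~\ref{lem:rho}(b) then give $C-\Cm\le3\bar\theta\log P$.

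For the other direction, let $\lambda\ge P$ be the water level. For $S\in\mathcal S$ put
\[
\Omega=\max_{x\ge0}\big[\log(1+|H|^2x)-x/\lambda\big]-\big[\log(1+\gamma_S)-S/\lambda\big]\ge0 .
\]
Then $C-\frac1{2\pi}\int_0^\pi r_1\ge\frac1{2\pi}\int_0^\pi(\Omega+\Delta)$. Where $\lambda|H|^2\ge1$, we have $\Omega=u-1-\log u$ with $u=(1+\gamma_S)/(\lambda|H|^2)$.

Consider a frequency with $|H|^2\ge P^{-1/2}$ and $s\ge P^{-1/8}$. If $1+\gamma_S\le P^{1/4}$, then $\Omega\ge\frac14\log P-1$. Otherwise $1+s\gamma_S\ge P^{1/8}$, and Lemma~\ref{lem:rho}(b) gives $\Delta\ge\frac1{12}s\log P$. In both cases $\Omega+\Delta\ge\frac1{12}s\log P$ once $\log P\ge6$.

Since $H$ has finitely many zeros, each of finite order, the other frequencies contribute $O(P^{-\beta})$ to $\int s$. Here $\beta>0$ and the implied constant depend only on $h$. The corollary now follows from $s\ge|\theta|/\pi$ and \eqref{eq:main}.

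\section{Proof of Theorem~\ref{th:dof}}\label{app:dof}

The lower bound follows from Theorem~\ref{th:main} with $S\equiv P$. Indeed $\rho_\theta(z)\to[(1-k)/(1+k)]_+$ as $z\to\infty$, and $C=\frac12\log P+O(1)$.

For the upper bound, we show that a Lipschitz gradient field nearly agrees with a rotation field on the code. The dimension of such agreement sets was studied by Balogh \cite{Balogh}. We need an explicit estimate that is uniform in the block length.

Apply Lemma~\ref{lem:red} with $P'=2P$. Let $p(x)_i=|A_iH_i|^{1/2}x_i$, $\theta_i=\theta(\nu_i)$ and $\Theta=\operatorname{diag}(e^{j\theta_i})$. Define the convex function
\[
\phi(y)=\max_{x\in\mathcal X_n}\big[\re\ip{\Theta p(x)}{y}-\tfrac12\|\bA x\|^2\big].
\]
Then $\phi(p(x))=\max_{x'}q(x',\bH x)$. By Jensen's inequality, \eqref{eq:regret} also holds without noise. So for every $p=p(x)$ with $x\in\mathcal X_n$, and every $y$,
\begin{equation}\label{eq:sub}
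\phi(y)\ge\phi(p)+\re\ip{\Theta p}{y-p}-\varepsilon_n .
\end{equation}
Only boundedly many $\theta_i$ equal $\pi$. We perturb them slightly, at the cost of adding $1$ to $\varepsilon_n$. Put $k_i=\tan(|\theta_i|/2)$ and $u(x)=p+\Theta p$. Then $(\Theta p-p)_i=j\tan(\theta_i/2)\,u_i(x)$.

Let $y(z)$ minimize $\phi(y)+\frac12\|z-y\|^2$. By Moreau's theorem \cite{Moreau}, the map $z\mapsto z-y(z)$ is a Lipschitz gradient field, and $z-y(z)$ is a subgradient of $\phi$ at $y(z)$. Together with \eqref{eq:sub}, this gives $\re\ip{z-y(z)-\Theta p}{y(z)-p}\ge-\varepsilon_n$. The Lipschitz gradient field $F(z)=z-2y(z)$ therefore satisfies
\begin{equation}\label{eq:lip}
\sum_i\big|F_i(z)-j\tan(\theta_i/2)\,u_i(x)\big|^2\le\|z-u(x)\|^2+4\varepsilon_n
\end{equation}
for all $z$ and all $x\in\mathcal X_n$.

For $\lambda>0$ put $\lambda_i=\lambda(1+k_i)$, and define
\[
\Psi(z)=\min_{x\in\mathcal X_n}\sum_i\lambda_i|z_i-u_i(x)|^2,\qquad
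\mathcal L(\lambda)=\log\int e^{-\Psi(z)}\prod_i\frac{\lambda_i}{\pi}\,\dd z .
\]
Let $Z$ have density proportional to $e^{-\Psi}$, which is Shtarkov's normalized maximum likelihood law \cite{Shtarkov}. Let $U$ be the point $u(x)$ that attains $\Psi(Z)$, and let $W=Z-U$. Then $\nabla_i\Psi(Z)=2\lambda_iW_i$ almost surely.

For every Lipschitz field $G$, integration by parts gives $\E\operatorname{div}G(Z)=\E\re\ip{G(Z)}{\nabla\Psi(Z)}$. Apply this to the two fields whose only nonzero component is the $i$th, equal to $z_i$ or to $jF_i(z)$. The first has divergence $2$. The second has divergence $0$ because $F$ is a gradient. With $d_i=1-\lambda_i\E|W_i|^2$, we obtain
\[
\re\cor{U_i}{W_i}=d_i/\lambda_i,\qquad\im\cor{F_i(Z)}{W_i}=0 .
\]
Put $E_i=F_i(Z)-j\tan(\theta_i/2)U_i$. These identities give
\[
k_id_i/\lambda_i\le|\cor{E_i}{W_i}|\le\tfrac12\big(\E|E_i|^2+\E|W_i|^2\big).
\]
Summing and using \eqref{eq:lip}, we get $\sum_ik_id_i/\lambda_i\le\sum_i(1-d_i)/\lambda_i+2\varepsilon_n$. By the choice of $\lambda_i$,
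\begin{equation}\label{eq:Lp}
\lambda\mathcal L'(\lambda)=m-\E\Psi(Z)=\sum_id_i\le\sum_i\frac1{1+k_i}+2\lambda\varepsilon_n .
\end{equation}
The last sum equals $\frac n2(\bar d+o(1))$, where $\bar d=\frac1\pi\int_0^\pi\dd\nu/(1+k)$.

We have $\lambda_i|u_i(x)|^2=\lambda\chi_i|x_i|^2$, where $\chi_i=4|A_iH_i|(1+k_i)/(1+k_i^2)\le5|A_iH_i|$. Rescale the coordinates by $\sqrt{\lambda_i}$ and use $\|z-u\|^2\ge\frac12\|z\|^2-\|u\|^2$. This gives $\mathcal L(1/P)\le c_3n$, with $c_3$ independent of $P$. Integrating \eqref{eq:Lp}, we find that for fixed $\lambda\ge1/P$,
\begin{equation}\label{eq:Lbound}
\mathcal L(\lambda)\le c_3n+\tfrac n2\,\bar d\log(\lambda P)+o(n).
\end{equation}

Let $Z'$ be $u(X)$ plus independent circular Gaussian noises of variances $1/\lambda_i$. Each conditional density of $Z'$ is at most $e^{\mathcal L(\lambda)}$ times the density of $Z$. Hence $I(X;Z')\le\mathcal L(\lambda)$. The outputs $Y_i$ with $\lambda\chi_i\ge|H_i|^2$ can be simulated from $Z'$.

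The $\chi_i$ are bounded away from zero outside any neighborhood of the finitely many zeros of $\im(A\bar H)$. Given $\epsilon>0$, we can thus fix $\lambda$, independent of $P$, so that at most $\epsilon n$ outputs cannot be simulated when $n$ is large. These outputs add at most $\epsilon n\log(1+P\max|H|^2/\epsilon)$ nats. Lemma~\ref{lem:red} and \eqref{eq:Lbound} now give
\[
\Cm\le(\bar d/2+\epsilon)\log P+O(1)\qquad\text{as }P\to\infty .
\]
Letting $\epsilon\to0$ completes the proof.

\end{document}
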